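\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\def\mst{\mathcal{T}^{\ast}}

\title{A Short Proof of the Nested Property of Optimal $W$-graphs\\
for Networks Representing Energy Landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At low temperature, the spectrum of a stochastic network is governed by Wentzell's optimal $W$-graphs. For networks representing energy landscapes, Cameron proved that these graphs lie in the minimum spanning tree, are nested, and obey a greedy recurrence. We give a short proof of this theorem. We attach one auxiliary state to the network by edges whose costs depend on a parameter. As the parameter decreases, the minimum spanning tree of the extended network runs through all of the optimal $W$-graphs. The theorem is then read off from a single elementary fact: an edge belongs to the minimum spanning tree exactly when no path of cheaper edges joins its ends. The proof needs no case analysis and no induction, and it identifies the sinks explicitly. We also derive from it the description of Freidlin's cycles and the asymptotics of all eigenvalues and eigenvectors.
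\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $G$ be a connected undirected graph with a set $S$ of $n\ge2$ states and a set $E$ of edges. We study the Markov chain on $G$ that jumps from $i$ to $j$ at the rate
\begin{equation}
\label{rates}
L_{ij}=\frac{\kappa_{ij}}{\kappa_i}\,e^{-(V_{ij}-V_i)/T},\qquad (i,j)\in E.
\end{equation}
The other off-diagonal entries of the generator $L$ vanish, and so do its row sums. The numbers $V_i$ and $V_{ij}=V_{ji}$ play the roles of the energies of local minima and of the saddles between them. The prefactors $\kappa_i$ and $\kappa_{ij}=\kappa_{ji}$ are positive constants, and the temperature $T>0$ is small. For an edge $e=(i,j)$ we also write $V_e$ and $\kappa_e$.

In the 1970s, Wentzell \cite{wentzell} expressed the exponential orders of the eigenvalues through a sequence of optimization problems over $W$-graphs, one for each number of sinks. Chiang and Chow \cite{cc} applied his method to the chains of simulated annealing. Bovier, Eckhoff, Gayrard and Klein \cite{begk} later used potential theory to obtain sharp estimates for the low lying eigenpairs of reversible chains.

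In 2014, Cameron \cite{cameron} solved Wentzell's problems for generic rates of the form \eqref{rates}. Her main result (Theorems 2 and 3 of the arXiv version) says that the optimal $W$-graphs arise from the minimum spanning tree by greedily deleting one edge and adding one sink at a time. Her proof consists of an exchange argument placing them in that tree, a second exchange argument with five cases, and a recursion over connected components. Cameron and Gan \cite{cg} established a weaker nested property that does not require reversibility. Buslov \cite{buslov} recently treated the weights $V_{ij}-V_i$ starting from his general theory of minimal directed forests.

Our aim is a proof of Cameron's theorem that uses nothing beyond the standard test for an edge to be in a minimum spanning tree. The whole argument consists of that test (Lemma \ref{lem}) and the proof of Theorem \ref{main}.

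The devices involved are classical. Adding a root turns Wentzell's problem into that of a minimum spanning tree with a prescribed degree at one vertex. Glover and Klingman \cite{gk}, Gabow \cite{gabow}, and Gabow and Tarjan \cite{gt} studied that problem by edge exchanges, and their one-swap theorem contains a general form of the nested property. Replacing a degree constraint by a penalty is Lagrangian relaxation; see Held and Karp \cite{hk} and Gusfield \cite{gusfield}. The depth of a state is the notion used by Hajek \cite{hajek}, known in topology as zero-dimensional persistence \cite{eh}. No result of these works is assumed below.

What shortens the proof is the observation that a state is a sink precisely when its depth exceeds the penalty. The depths are distinct, so every number of sinks is produced by a whole interval of penalties. Hence one never has to exchange edges between optimal $W$-graphs, prove that their weights are convex in the number of sinks, or resolve ties at critical penalties. Uniqueness, nesting, and containment in the minimum spanning tree come out together.

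Section \ref{sec:balance} records a consequence of detailed balance that is needed only for the eigenpairs. The main theorem is proved in Sections \ref{sec:w}--\ref{sec:main} and applied to Freidlin's cycles and the spectrum in Section \ref{sec:cycles}. Section \ref{sec:alg} describes the resulting computation, and Section \ref{sec:concl} concludes.

\section{The eigenvalue problem for networks with detailed balance}
\label{sec:balance}
Put $\mu_i=\kappa_ie^{-V_i/T}$ and $c_{ij}=\kappa_{ij}e^{-V_{ij}/T}$, with $c_{ij}=0$ if $(i,j)\notin E$. Then $\mu_iL_{ij}=c_{ij}=c_{ji}$ for $i\ne j$, and the equation $-L\phi=\lambda\phi$ reads
\begin{equation}
\label{eig}
\sum_{j}c_{ij}\bigl(\phi(i)-\phi(j)\bigr)=\lambda\mu_i\phi(i),\qquad i\in S.
\end{equation}
Since $c$ is symmetric and $G$ is connected, the eigenvalues are real and can be listed as $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$. When Eq.~\eqref{eig} is summed over a set $A\subseteq S$, the edges inside $A$ cancel, leaving the eigencurrent identity of \cite{currents}:
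\begin{equation}
\label{flux}
\sum_{i\in A,\ j\notin A}c_{ij}\bigl(\phi(i)-\phi(j)\bigr)=\lambda\sum_{i\in A}\mu_i\phi(i).
\end{equation}

\section{The optimal $W$-graphs, the minimum spanning tree, and the spectrum}

\subsection{Wentzell's optimization problems}
\label{sec:w}
\begin{definition}
A $W$-graph consists of a set $W\subseteq S$ of sinks and of one arrow out of each state of $S\setminus W$, drawn along an edge of $G$, such that the arrows form no directed cycle. Its weight is the sum of $V_{ij}-V_i$ over its arrows $i\to j$.
\end{definition}
Erasing the directions gives a spanning forest $\mathcal T$ with exactly one sink in each tree. Conversely, such a forest becomes a $W$-graph in exactly one way, by directing each tree toward its sink. We therefore write a $W$-graph as a pair $g=(\mathcal T,W)$, and we identify forests with their sets of edges. Each non-sink is the tail of one arrow, so the weight is
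\begin{equation}
\label{weight}
V(g)=\sum_{e\in\mathcal T}V_e+\sum_{i\in W}V_i-\sum_{i\in S}V_i .
\end{equation}
Let $V^{(k)}$ be the least weight of a $W$-graph with $k$ sinks, and call such a graph \emph{optimal} if it attains this weight. Wentzell's formula is
\begin{equation}
\label{went}
\lim_{T\to0}T\log\lambda_k=-\Delta_k,\qquad \Delta_k:=V^{(k)}-V^{(k+1)},\qquad 1\le k<n.
\end{equation}
It serves here only as motivation, and we recover it in Theorem \ref{spec}.

\subsection{A test for the minimum spanning tree}
In a graph with edge costs, call a path a \emph{bypass} of the edge $e$ if it joins the ends of $e$ and all of its edges are strictly cheaper than $e$. Paths do not repeat vertices. The following fact is standard.

\begin{lemma}
\label{lem}
A finite connected graph with distinct edge costs has a unique minimum spanning tree. It consists of the edges that have no bypass.
\end{lemma}
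\begin{proof}
Let $\mathcal T$ be any minimum spanning tree. An edge $e\in\mathcal T$ has no bypass, because some edge of a bypass would reconnect $\mathcal T\setminus\{e\}$ more cheaply. For an edge $e\notin\mathcal T$, the path in $\mathcal T$ between its ends is a bypass, because otherwise $e$ could replace a more expensive edge of that path.
\end{proof}

From now on we work under the genericity hypothesis of \cite{cameron}.
\begin{assumption}
\label{as}
No two of the numbers $V_i$, $V_e$ coincide, and no two of the differences $V_e-V_i$ coincide, where $i\in S$ and $e\in E$.
\end{assumption}
We denote by $\mst$ the minimum spanning tree of $G$ for the costs $V_e$.

\subsection{The depths of the states}
We say that a state $j$ is \emph{lower} than a state $i$ if $V_j<V_i$.
\begin{definition}
The depth of a state $i$ is
\begin{equation}
\label{depth}
d(i)=\min_{w}\,\max_{e\in w}\,(V_e-V_i),
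\end{equation}
where $w$ ranges over the paths in $G$ from $i$ to a lower state. The lowest state has depth $+\infty$.
\end{definition}
By Assumption \ref{as} the depths are distinct. We number the states so that
$$
+\infty=d(s_1)>d(s_2)>\dots>d(s_n),
$$
and use the convention $d(s_{n+1})=-\infty$.

\subsection{Construction of the optimal $W$-graphs using an auxiliary state}
\label{sec:main}
Deleting an edge $e$ from a $W$-graph splits one of its trees into two parts, exactly one of which has no sink. We call the pair $(e,i)$ \emph{admissible} if the state $i$ lies in that part. Thus $(e,i)$ is admissible exactly when deleting $e$ and adding the sink $i$ produces a $W$-graph.

The following statement is Cameron's theorem, supplemented by the formulas for $W_k^\ast$ and $\Delta_k$ in terms of the depths.

\begin{theorem}
\label{main}
Under Assumption \ref{as}, for each $k=1,\dots,n$ there is exactly one optimal $W$-graph $g_k^\ast=(\mst_k,W_k^\ast)$ with $k$ sinks, and the following hold.
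\begin{description}
\item[$(i)$] $W_k^\ast=\{s_1,\dots,s_k\}$. In particular, $W_1^\ast\subset W_2^\ast\subset\dots\subset W_n^\ast$.
\item[$(ii)$] $\mst=\mst_1\supset\mst_2\supset\dots\supset\mst_n=\emptyset$, and $\mst_k\setminus\mst_{k+1}$ is a single edge $e_k$ for $k<n$.
\item[$(iii)$] The optimal weights satisfy
\begin{align}
V^{(1)}&=\sum_{e\in\mst}V_e+\min_{i\in S}V_i-\sum_{i\in S}V_i,\label{v1}\\
V^{(k+1)}&=V^{(k)}-\max_{(e,i)}\,(V_e-V_i),\qquad 1\le k<n.\label{rec}
\end{align}
The maximum is over the admissible pairs of $g_k^\ast$ and is attained only at $(e_k,s_{k+1})$.
\item[$(iv)$] $\Delta_k=V_{e_k}-V_{s_{k+1}}=d(s_{k+1})$ for $k<n$.
\end{description}
\end{theorem}

\begin{proof}
For a real number $\theta$, let $G_\theta$ be the graph $G$, with its costs $V_e$, together with a new state $o$ joined to each $i\in S$ by an edge of cost $V_i+\theta$. Joining all sinks to $o$ is a bijection from the $W$-graphs to the spanning trees of $G_\theta$. By Eq.~\eqref{weight}, the tree corresponding to $g=(\mathcal T,W)$ costs
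\begin{equation}
\label{cost}
V(g)+\theta\,|W|+\sum_{i\in S}V_i .
\end{equation}
We exclude the finitely many values $\theta=V_e-V_i$. Then all costs in $G_\theta$ are distinct, and Lemma \ref{lem} applies.

\smallskip
\emph{Sinks.} A bypass of the edge $(i,o)$ is a path in $G$ from $i$ to a lower state $j$, with all edges cheaper than $V_i+\theta$, followed by the edge $(j,o)$. By Eq.~\eqref{depth}, one exists if and only if $d(i)<\theta$. For each $k$ choose any non-excluded $\theta_k$ with
\begin{equation}
\label{theta}
d(s_{k+1})<\theta_k<d(s_k).
\end{equation}
By Lemma \ref{lem}, the minimum spanning tree of $G_{\theta_k}$ corresponds to a $W$-graph $g_k^\ast$ whose sinks are $s_1,\dots,s_k$. It is the only minimizer of \eqref{cost} among all $W$-graphs. Hence it is the only minimizer of $V(g)$ among those with $k$ sinks. This proves uniqueness and $(i)$.

\smallskip
\emph{Edges.} By Lemma \ref{lem}, $\mst$ consists of the edges $e\in E$ with no bypass in $G$, and $\mst_k$ consists of those with no bypass in $G_{\theta_k}$. Since $\theta_1>\dots>\theta_n$, each step in the sequence
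$$
G,\ G_{\theta_1},\ G_{\theta_2},\ \dots,\ G_{\theta_n}
$$
only adds edges at $o$ or makes them cheaper. So a bypass of $e\in E$ remains a bypass, and $\mst\supseteq\mst_1\supseteq\dots\supseteq\mst_n$. As $|\mst|=n-1$ and $|\mst_k|=n-k$, this proves $(ii)$.

\smallskip
\emph{Weights.} Eq.~\eqref{v1} is Eq.~\eqref{weight} for $g_1^\ast=(\mst,\{s_1\})$. Each admissible pair $(e,i)$ turns $g_k^\ast$ into a $W$-graph with $k+1$ sinks and weight $V^{(k)}-(V_e-V_i)$. By $(i)$ and $(ii)$, the unique optimal graph $g_{k+1}^\ast$ arises in this way, from the pair $(e_k,s_{k+1})$ and no other. This proves $(iii)$ and the first equality in $(iv)$.

Finally, $g_k^\ast$ minimizes \eqref{cost} at $\theta_k$, and $g_{k+1}^\ast$ does so at $\theta_{k+1}$. Comparing the costs of these two graphs gives $\theta_{k+1}\le\Delta_k\le\theta_k$. By Eq.~\eqref{theta}, both bounds can be chosen arbitrarily close to $d(s_{k+1})$, so $\Delta_k=d(s_{k+1})$.
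\end{proof}

\subsection{Freidlin's cycles and the asymptotic eigenpairs}
\label{sec:cycles}
The proof of the main theorem is complete. We now show that the other structural results of \cite{cameron} follow quickly from part $(iv)$.

For $s\in S$ and $a\in\mathbb R$, let $C(s,a)$ be the set of states that can be reached from $s$ along edges with $V_e<a$. These sets are \emph{Freidlin's cycles}. The definition in \cite{cameron} allows only edges of $\mst$. It gives the same sets, since by Lemma \ref{lem} edges outside $\mst$ can be replaced by bypasses until none remain.

For $1\le k<n$, let $S_k$ be the set of states of the tree of $\mst_{k+1}$ containing $s_{k+1}$, and let $C_k=C(s_{k+1},V_{e_k})$. An edge \emph{leaves} a set if exactly one of its ends is in the set. Up to a shift of the index, the first sentence of the next statement is Theorem 4 of \cite{cameron}.

\begin{theorem}
\label{cycles}
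Under Assumption \ref{as}, $C_k$ is the largest Freidlin's cycle whose lowest state is $s_{k+1}$, and $C_k\subseteq S_k$. Moreover, $e_k$ is the cheapest edge leaving $C_k$, and $e_k=(p_k,q_k)$ with $q_k\in C_k$ and $p_k\notin S_k$.
\end{theorem}
\begin{proof}
Write $s=s_{k+1}$, so that $V_{e_k}=V_s+d(s)$. The cycles containing $s$ are the sets $C(s,a)$, which grow with $a$. By Eq.~\eqref{depth}, $C(s,a)$ contains a state lower than $s$ if and only if $a>V_{e_k}$. This is the first claim.

Let an edge $f\in E$ leave $S_k$. Adding $f$ to $g_{k+1}^\ast$ and removing $s$ from the sinks gives a $W$-graph with $k$ sinks. Hence $V^{(k+1)}+V_f-V_s\ge V^{(k)}$, that is, $V_f\ge V_{e_k}$. Therefore $C_k\subseteq S_k$.

Every edge leaving $C_k$ costs at least $V_{e_k}$. A path attaining $d(s)$ in Eq.~\eqref{depth} must leave $C_k$, and its edges cost at most $V_{e_k}$. As the costs are distinct, it leaves through $e_k$. The ends of $e_k$ lie in different trees of $\mst_{k+1}$, so the end outside $C_k$ is also outside $S_k$.
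\end{proof}

In \cite{cameron}, the spectrum is obtained by appealing to \cite{wentzell} for the eigenvalues and to \cite{begk} for the eigenvectors. The prefactors below appear in \cite{cg,gc}. We derive all of this directly from Eq.~\eqref{flux}.

\begin{theorem}
\label{spec}
Under Assumption \ref{as}, for $1\le k<n$ and $T\to0$,
$$
\lambda_k=(1+o(1))\,r_k,\qquad\text{where}\quad r_k:=\frac{\kappa_{e_k}}{\kappa_{s_{k+1}}}\,e^{-\Delta_k/T}.
$$
The corresponding eigenvector, scaled so that an entry of largest modulus equals $1$, converges to the indicator function $\mathbf 1_{S_k}$.
\end{theorem}
\begin{proof}
Put $C_0=S$. For $0\le l<n$, the lowest state of $C_l$ is $s_{l+1}$. So the indicators of the sets $C_l$ form a basis of $\mathbb R^S$, triangular with respect to the order of the potentials. Thus Eq.~\eqref{eig} is equivalent to the $n$ equations \eqref{flux} with $A=C_l$. Define the linear forms
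\begin{align*}
M_l\phi&=\sum_{i\in C_l}\frac{\mu_i}{\mu_{s_{l+1}}}\,\phi(i), &&0\le l<n,\\
D_l\phi&=\sum_{i\in C_l,\ j\notin C_l}\frac{c_{ij}}{c_{p_lq_l}}\bigl(\phi(i)-\phi(j)\bigr), &&1\le l<n.
\end{align*}
By Theorem \ref{cycles}, as $T\to0$ they converge coefficientwise to $\phi(s_{l+1})$ and $\phi(q_l)-\phi(p_l)$ respectively. Since $r_l=c_{p_lq_l}/\mu_{s_{l+1}}$, for $\lambda\ne0$ our equations are $M_0\phi=0$ and $r_lD_l\phi=\lambda M_l\phi$, $1\le l<n$.

Fix $k$ and put $\lambda=xr_k$ with $x\in[\frac12,\frac32]$. The equations become $B_T(x)\phi=0$, where the square matrix $B_T(x)$ has the rows
$$
M_0,\qquad M_l-\frac{r_l}{xr_k}D_l\ \ (1\le l<k),\qquad D_k-xM_k,\qquad D_l-\frac{xr_k}{r_l}M_l\ \ (k<l<n).
$$
By Theorem \ref{main}$(iv)$ the numbers $\Delta_l$ strictly decrease, so $r_l/r_{l+1}\to0$. Hence $B_T(x)$ converges, uniformly in $x$, to the matrix $B(x)$ of the system
\begin{gather}
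\phi(s_1)=\dots=\phi(s_k)=0,\qquad \phi(q_l)-\phi(p_l)=0\quad(k<l<n),\label{lim1}\\
\phi(q_k)-\phi(p_k)-x\,\phi(s_{k+1})=0.\label{lim2}
\end{gather}
The edges $e_l$ with $l>k$ make up $\mst_{k+1}$. So Eqs.~\eqref{lim1} say that $\phi$ is constant on each tree of $\mst_{k+1}$ and vanishes on the trees of $s_1,\dots,s_k$. Their solutions are exactly the multiples of $\mathbf 1_{S_k}$. At $\phi=\mathbf 1_{S_k}$ the left side of Eq.~\eqref{lim2} equals $1-x$. Therefore $\det B(x)$, an affine function of $x$, vanishes at $x=1$ and nowhere else, and so changes sign there.

It follows that for small $T$ the continuous function $\det B_T(x)$ has a zero $x=1+o(1)$. Thus $-L$ has an eigenvalue $(1+o(1))r_k$ for each $k$. For small $T$ these $n-1$ numbers are positive and strictly increasing in $k$, so they are $\lambda_1,\dots,\lambda_{n-1}$. Any limit point of the scaled eigenvectors for $\lambda_k$ lies in the kernel of $B(1)$ and has an entry equal to $1$. Hence it equals $\mathbf 1_{S_k}$.
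\end{proof}

\section{Computing the asymptotic spectrum from the depths}
\label{sec:alg}
Theorem \ref{main} reduces all of Wentzell's problems to finding the depths. This is done by Kruskal's algorithm \cite{kruskal} combined with the elder rule of persistent homology \cite{eh}.
\begin{enumerate}
\item Begin with every state in its own component, and scan the edges in order of increasing $V_e$.
\item If the current edge $e$ joins two different components, with lowest states $a$ and $b$ where $V_a<V_b$, merge them and record the triple $(b,e,V_e-V_b)$.
\item Sort the $n-1$ records in decreasing order of their last entries.
\end{enumerate}
Each state other than $s_1$ is recorded once. When $b$ is recorded, the edges cheaper than $e$ do not connect it to a lower state, while together with $e$ they do. Hence $d(b)=V_e-V_b$, and by Theorem \ref{main}$(iv)$ the $k$th sorted record is $(s_{k+1},e_k,\Delta_k)$. With a union-find structure the cost is $O(|E|\log|E|)$. Any desired set $S_k$ or $C_k$ can then be listed in $O(n)$ steps by a search in $\mst_{k+1}$.

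For example, take four states with $(V_1,V_2,V_3,V_4)=(0,\,1.1,\,5.2,\,2.3)$ and four edges with $V_{24}=4$, $V_{12}=7$, $V_{23}=8$, $V_{13}=9$. The sorted records are
$$
\bigl(2,(1,2),5.9\bigr),\qquad\bigl(3,(2,3),2.8\bigr),\qquad\bigl(4,(2,4),1.7\bigr).
$$
As $\theta$ decreases through $5.9$, $2.8$ and $1.7$, the minimum spanning tree of $G_\theta$ trades $(1,2)$ for $(2,o)$, then $(2,3)$ for $(3,o)$, and then $(2,4)$ for $(4,o)$. Here $S_1=\{2,3,4\}$ and $C_1=\{2,4\}$.

\section{Conclusion}
\label{sec:concl}
The optimal $W$-graphs of a generic energy landscape are the minimum spanning trees of the one-parameter family $G_\theta$. Their sinks are nested because they are the states deeper than $\theta$. Their forests are nested, and lie in $\mst$, because adding or cheapening edges at $o$ cannot destroy a bypass of an edge of $G$. These two observations give Cameron's theorem under its original hypothesis.

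\end{document}
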